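\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\DeclareMathOperator{\erf}{erf}
\numberwithin{equation}{section}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}

\begin{document}
\title[Free boundaries and continuous initial functions]{Reaction-diffusion equations with free boundaries and continuous initial functions:\\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Du and Liang proved that a one-dimensional reaction-diffusion equation with two Stefan-type free boundaries has a unique global classical solution for every continuous initial function. We give a short proof of their theorem, including its estimates. The proof uses only linear parabolic theory, and does not presuppose that the problem is solvable for smooth data. Existence rests on a single error function barrier, which bounds the boundary flux for arbitrary expanding fronts. Uniqueness follows by testing the equation with the time integral of the difference of two solutions.
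\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec1}

The purpose of this paper is to give a short proof of the global existence and uniqueness of classical solutions to
\begin{equation}\label{eqf}
\left\{\begin{array}{ll}
u_t=du_{xx}+f(t,x,u),& t>0,\ g(t)<x<h(t),\\[3pt]
u(t,g(t))=u(t,h(t))=0,& t>0,\\[3pt]
g'(t)=-\mu u_x(t,g(t)),\quad h'(t)=-\mu u_x(t,h(t)),& t>0,\\[3pt]
g(0)=g_0,\quad h(0)=h_0,\quad u(0,x)=u_0(x),& g_0\le x\le h_0,
\end{array}\right.
\end{equation}
when $u_0$ is only continuous. Here $d$ and $\mu$ are fixed positive constants. In ecology, $u\ge0$ is the density of an invading species and $(g(t),h(t))$ is the range it occupies.

We fix $\alpha\in(0,1)$ and suppose that $f:\R\times\R\times[0,\infty)\to\R$ satisfies, for some $K>0$,
\begin{equation}\label{growth}
f(t,x,0)=0,\qquad f(t,x,u)\le Ku\quad\hbox{for all } t,x\in\R,\ u\ge0.
\end{equation}
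We also suppose that for each $M>0$ there is $L=L(M)>0$ such that
\begin{equation}\label{reg}
|f(t,x,u)-f(\tilde t,\tilde x,\tilde u)|\le L\big(|t-\tilde t|^{\alpha/2}+|x-\tilde x|^{\alpha}+|u-\tilde u|\big)
\end{equation}
whenever $u,\tilde u\in[0,M]$. Condition \eqref{reg} follows from the standing assumptions of \cite{ddl1}, where $f$ is H\"older continuous in $(t,x)$ locally uniformly in $u$, and $C^1$ in $u$ uniformly in $(t,x)$. Given $g_0<h_0$, the initial function is taken from
\[
\mathcal H(g_0,h_0):=\big\{\phi\in C([g_0,h_0]):\ \phi(g_0)=\phi(h_0)=0,\ \phi>0\hbox{ in }(g_0,h_0)\big\}.
\]

\subsection{Earlier results and motivation}
Du and Lin \cite{dlin} solved \eqref{eqf} for logistic $f$ and $C^2$ initial functions, by a contraction argument followed by continuation. Initial functions in $W^2_p$ are treated in \cite{wang,lw}. For the heat equation, Stefan problems with rough data were studied much earlier; see \cite{ch,chp}.

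Continuous initial functions for \eqref{eqf} were treated by Ding, Du and Liang \cite[Theorem 1.1]{ddl1}. This is the main theorem of that paper, and it underlies their construction of the spreading speed in space-time periodic media \cite{ddl2}. Their proof approximates $u_0$ monotonically by smooth functions and invokes the theory of \cite{dlin}, extended to general $f$. The approximate fronts are controlled through two auxiliary Stefan problems, solved in \cite{ch,chp}, and a nonlinear elliptic problem. This gives a local solution, which is continued by \cite{dlin}. Uniqueness is proved by duality, using regularizations of a degenerate backward equation and estimates from \cite{dg}. The same duality method is used for weak solutions in unbounded ranges in \cite{ddg}.

The proof below needs no result on free boundary problems and no dual equation. Its starting point is that, for \emph{any} prescribed fronts moving outwards, the solution of the Dirichlet problem between them satisfies
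\[
|u_x(t,g(t))|,\ |u_x(t,h(t))|\le \frac{\me^{Kt}\,\|u(0,\cdot)\|_\infty}{\sqrt{\pi dt}}.
\]
This bound involves neither the speed of the fronts nor the regularity of the data, and it is integrable at $t=0$. If the Stefan conditions are delayed by a time $\epsilon$, the problem can be solved step by step, and the bound gives compactness on any time interval. A single passage to the limit then removes the delay and reaches the continuous initial function.

The devices we combine are classical. Retarding the argument in the Stefan condition, and placing a barrier at the current position of a monotone front, go back at least to Cannon and Hill \cite{ch}. A stationary barrier placed in this way also appears in \cite{ddl1}; ours is the usual similarity solution of the heat equation. For uniqueness we use the enthalpy form of the problem \cite{ka}, as do \cite{dg,ddl1}, but with the test function introduced by Oleinik for the filtration equation (see \cite{okc} and \cite[Chapter 5]{va}). Our contribution is to arrange these devices into a direct proof of the whole theorem.

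\subsection{Existence and uniqueness for continuous initial functions}
For $0<\tau<T$, write
\[
G_T=\{(t,x):\ 0<t\le T,\ g(t)\le x\le h(t)\},\qquad G_T^\tau=G_T\cap\{t\ge\tau\}.
\]
A triple $(u,g,h)$ is a \emph{classical solution} on $[0,T]$ if $g,h\in C([0,T])\cap C^1((0,T])$, $0\le u\in C(\overline{G_T})\cap C^{1,2}(G_T)$, and \eqref{eqf} holds pointwise for $t\le T$.

\begin{theo}\label{main}
Assume \eqref{growth} and \eqref{reg}, and let $u_0\in\mathcal H(g_0,h_0)$. Then \eqref{eqf} has exactly one classical solution $(u,g,h)$, and it exists for all $t>0$. Whenever $0<\tau<T$,
\begin{equation}\label{loces}
\|u\|_{C^{1+\alpha/2,2+\alpha}(G_T^\tau)}+\|g-g_0\|_{C^{1+\alpha/2}([\tau,T])}+\|h-h_0\|_{C^{1+\alpha/2}([\tau,T])}\le C,
\end{equation}
\begin{equation}\label{ghes}
g_0-Ht^{1/2}\le g(t)\le g_0,\qquad h_0\le h(t)\le h_0+Ht^{1/2}\quad\hbox{for } 0\le t\le T.
\end{equation}
Here $C$ depends only on $\tau$, $T$, $h_0-g_0$, $f$ and $\|u_0\|_\infty$, and
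\[
H=\frac{2\mu\,\me^{KT}\|u_0\|_\infty}{\sqrt{\pi d}}.
\]
\end{theo}

This is \cite[Theorem 1.1]{ddl1}, with an explicit value of $H$. There \eqref{loces} is written with $g,h$ in place of $g-g_0,h-h_0$. That form follows on adding $|g_0|+|h_0|$ to $C$, and this quantity equals $h_0-g_0$ under the normalization $g_0<0<h_0$ made in their proof. The long-time behavior of the solution, which is also studied in \cite{ddl1}, is not considered here.

\subsection{Plan of the paper}
Subsection \ref{sec21} states the linear theory that we use. In Subsection \ref{sec22} we construct a solution satisfying \eqref{loces} and \eqref{ghes}, and in Subsection \ref{sec23} we show that there is no other.

\section{Existence and uniqueness}\label{sec2}

\subsection{Facts from the linear theory}\label{sec21}
We denote the norms of $C^{\alpha/2,\alpha}(Q)$ and $C^{1+\alpha/2,2+\alpha}(Q)$ by $|\cdot|_{\alpha;Q}$ and $|\cdot|_{2+\alpha;Q}$. Let $0\le s<s'<S$, $Q=[s,S]\times[0,1]$ and $Q'=[s',S]\times[0,1]$. Consider
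\begin{equation}\label{lin}
v_t-a(t)v_{yy}-b(t,y)v_y=F(t,y)\ \hbox{ in } Q,\qquad v(t,0)=v(t,1)=0,
\end{equation}
where $a\in C^1([s,S])$, $b,F\in C^{\alpha/2,\alpha}(Q)$, $\Lambda^{-1}\le a\le\Lambda$ and $|a'|+|b|\le\Lambda$. Besides the weak and strong maximum principles, we use three standard facts.

\begin{itemize}
\item[(P1)] If $v_0\in C_c^\infty((0,1))$ and $F(s,0)=F(s,1)=0$, then \eqref{lin} has a unique solution $v\in C^{1+\alpha/2,2+\alpha}(Q)$ with $v(s,\cdot)=v_0$. It satisfies $|v|_{2+\alpha;Q}\le C(1+|F|_{\alpha;Q})$ with $C$ independent of $F$.
\item[(P2)] If $v\in C^{1+\alpha/2,2+\alpha}(Q)$ solves \eqref{lin} and $|v|+|F|\le\Lambda$ in $Q$, then $|v|_{\alpha;Q'}+|v_y|_{\alpha;Q'}\le C(\Lambda,\alpha,s,s',S)$.
\item[(P3)] If, in addition to the hypotheses of (P2), $|b|_{\alpha;Q}+|F|_{\alpha;Q}\le\Lambda$, then $|v|_{2+\alpha;Q'}\le C(\Lambda,\alpha,s,s',S)$.
\end{itemize}

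For (P1) and (P3), see \cite[Chapter IV, Theorems 5.2 and 10.1]{lsu}. Fact (P2) is the local $L^p$ estimate \cite[Theorem 7.15]{lieb} with $p>3/(1-\alpha)$, followed by the embedding theorem \cite[Chapter II, Lemma 3.3]{lsu}.

\subsection{Existence of classical solutions}\label{sec22}
In this subsection $T>0$ is arbitrary but fixed, and
\[
\ell_0=h_0-g_0,\qquad M=\me^{KT}\|u_0\|_\infty,\qquad L=L(M),\qquad A=\frac{\mu M}{\sqrt{\pi d}}=\frac H2.
\]
Note that $|f(t,x,u)|\le Lu$ for $0\le u\le M$. We extend $u_0$ by zero to $\R$, and set
\[
\mathcal D=\big\{\phi\in C^\infty(\R):\ \operatorname{supp}\phi\subset(g_0,h_0),\ 0\le\phi\le\|u_0\|_\infty\big\}.
\]
Mollifying $(u_0-\delta)^+$ for small $\delta>0$ shows that $u_0$ is a uniform limit of functions in $\mathcal D$.

For $0<S\le T$, call a pair $(g,h)$ \emph{admissible on} $[0,S]$ if
\[
g,h\in C^{1+\alpha/2}([0,S]),\qquad g(0)=g_0,\quad h(0)=h_0,\qquad g'\le0\le h'.
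\]
Given such a pair and $\phi\in\mathcal D$, we first study the problem with prescribed fronts
\begin{equation}\label{dir}
\left\{\begin{array}{ll}
u_t=du_{xx}+f(t,x,u),& 0<t\le S,\ g(t)<x<h(t),\\[3pt]
u(t,g(t))=u(t,h(t))=0,& 0<t\le S,\\[3pt]
u(0,x)=\phi(x),& g_0\le x\le h_0.
\end{array}\right.
\end{equation}
Put $\ell=h-g\ge\ell_0$ and $v(t,y)=u(t,g(t)+y\ell(t))$ for $0\le y\le1$. The first two lines of \eqref{dir} then take the form \eqref{lin}, with
\begin{equation}\label{coef}
a=\frac d{\ell^2},\qquad b=\frac{g'+y\ell'}{\ell},\qquad F=f(t,g+y\ell,v).
\end{equation}

\begin{lem}\label{fixed}
Problem \eqref{dir} has a unique solution with $0\le u\le M$ and $v\in C^{1+\alpha/2,2+\alpha}([0,S]\times[0,1])$. For $0<t\le S$ it satisfies
\begin{equation}\label{flux}
0\le \mu u_x(t,g(t))\le At^{-1/2},\qquad 0\le-\mu u_x(t,h(t))\le At^{-1/2}.
\end{equation}
Moreover, for every $\psi\in\mathcal D$,
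\begin{equation}\label{init}
|u(t,x)-\psi(x)|\le\|\phi-\psi\|_\infty+\big(LM+d\|\psi''\|_\infty\big)t\quad\hbox{in } G_S.
\end{equation}
\end{lem}

\begin{proof}
Solvability follows from the usual iteration. Replace $f(t,x,u)$ by $f(t,x,\min\{u^+,M\})$, which is globally Lipschitz in $u$. Let $v^0(t,y)=\phi(g_0+y\ell_0)$, and let $v^{k+1}$ be given by (P1) with initial value $v^0$ and $F=f(t,g+y\ell,v^k)$. By the maximum principle, $m_k(t)=\|(v^{k+1}-v^k)(t,\cdot)\|_\infty$ satisfies $m_k(t)\le L\int_0^tm_{k-1}(s)\,ds$, so $v^k$ converges uniformly. By (P1) and interpolation,
\[
|v^{k+1}|_{2+\alpha}\le C\big(1+|v^k|_\alpha\big)\le\tfrac12|v^k|_{2+\alpha}+C',
\]
with constants independent of $k$. Hence the limit lies in $C^{1+\alpha/2,2+\alpha}$ and solves the modified problem. The modified reaction term has the form $c(t,x)u$ with $-L\le c\le K$. Thus $0\le u\le\me^{Kt}\|u_0\|_\infty\le M$, and $u$ solves \eqref{dir}. Uniqueness follows from \eqref{reg} and the maximum principle.

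To prove \eqref{flux}, fix $t_1\in(0,S]$ and $\beta>h(t_1)$, and define
\[
z(t,x)=\me^{Kt}\|u_0\|_\infty\erf\Big(\frac{\beta-x}{2\sqrt{dt}}\Big),\qquad\hbox{where } \erf\xi=\frac2{\sqrt\pi}\int_0^\xi\me^{-r^2}dr.
\]
Since $h$ is nondecreasing, $x\le h(t_1)<\beta$ on $\overline{G_{t_1}}$. So $z$ is positive and continuous there, with $z(0,\cdot)=\|u_0\|_\infty\ge\phi$. Also $z_t=dz_{xx}+Kz$, while $u_t\le du_{xx}+Ku$. The maximum principle gives $u\le z$ in $G_{t_1}$. Using $\erf\xi\le2\xi/\sqrt\pi$ for $\xi\ge0$ and letting $\beta\downarrow h(t_1)$, we get
\[
0\le u(t_1,x)\le\frac{M\,(h(t_1)-x)}{\sqrt{\pi dt_1}}\quad\hbox{for } g(t_1)\le x\le h(t_1).
\]
As $u(t_1,h(t_1))=0$, this proves the second part of \eqref{flux}. The first part is symmetric.

Finally, $u-\psi$ vanishes on both fronts, because they lie outside $(g_0,h_0)$. Since $|(\partial_t-d\partial_{xx})(u-\psi)|\le LM+d\|\psi''\|_\infty$, the maximum principle yields \eqref{init}.
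\end{proof}

We now let the fronts respond to the flux after a delay $\epsilon$.

\begin{lem}\label{delay}
Let $\phi\in\mathcal D$ and $0<\epsilon<T$. There is a pair $(g,h)$, admissible on $[0,T]$, which together with the solution $u$ of \eqref{dir} satisfies
\begin{equation}\label{ret}
\left\{\begin{array}{ll}
g'(t)=h'(t)=0,& 0\le t\le\epsilon,\\[3pt]
g'(t)=-\mu u_x(t-\epsilon,g(t-\epsilon)),& \epsilon<t\le T,\\[3pt]
h'(t)=-\mu u_x(t-\epsilon,h(t-\epsilon)),& \epsilon<t\le T.
\end{array}\right.
\end{equation}
This pair satisfies \eqref{ghes}. Moreover, if $5\epsilon\le\tau<T$, then
\begin{equation}\label{unif}
|v|_{2+\alpha;[\tau,T]\times[0,1]}+\|g-g_0\|_{C^{1+\alpha/2}([\tau,T])}+\|h-h_0\|_{C^{1+\alpha/2}([\tau,T])}\le C,
\end{equation}
where $C$ depends only on $\tau$, $T$, $\ell_0$, $f$ and $\|u_0\|_\infty$.
\end{lem}

\begin{proof}
On $[0,\epsilon]$ take $(g,h)=(g_0,h_0)$. Suppose that an admissible pair satisfying \eqref{ret} has been found on $[0,S]$, where $\epsilon\le S<T$. By Lemma \ref{fixed}, the functions
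\[
u_x(t,g(t))=v_y(t,0)/\ell(t)\ge0,\qquad u_x(t,h(t))=v_y(t,1)/\ell(t)\le0
\]
belong to $C^{\alpha/2}([0,S])$. They vanish at $t=0$, since $\operatorname{supp}\phi\subset(g_0,h_0)$. Therefore \eqref{ret} extends $(g,h)$ to an admissible pair on $[0,\min\{S+\epsilon,T\}]$. By uniqueness in Lemma \ref{fixed}, the solution of \eqref{dir} for the extended pair agrees with $u$ for $t\le S$, so \eqref{ret} holds on the longer interval. Finitely many steps reach $T$.

From \eqref{flux} and \eqref{ret},
\begin{equation}\label{speed}
0\le-g'(t)\le A(t-\epsilon)^{-1/2},\qquad 0\le h'(t)\le A(t-\epsilon)^{-1/2}\quad\hbox{for } \epsilon<t\le T.
\end{equation}
Integration gives \eqref{ghes}. In particular, $\ell_0\le\ell\le\ell_0+2HT^{1/2}$.

Let $\sigma=\tau/5\ge\epsilon$. All the bounds that follow depend only on the quantities listed in the lemma. For $t\ge2\sigma$, \eqref{speed} gives $|g'|,|h'|\le A\sigma^{-1/2}$. Hence $a$, $1/a$, $a'$, $b$, $F$ in \eqref{coef}, as well as $v$, are bounded for $t\ge2\sigma$. By (P2), $v$ and $v_y$ are bounded in $C^{\alpha/2,\alpha}([3\sigma,T]\times[0,1])$. By \eqref{ret}, $g'$ and $h'$ are then bounded in $C^{\alpha/2}([4\sigma,T])$. With \eqref{reg}, this bounds $b$ and $F$ in $C^{\alpha/2,\alpha}([4\sigma,T]\times[0,1])$. Now (P3) bounds $|v|_{2+\alpha}$ on $[5\sigma,T]\times[0,1]$, and \eqref{unif} follows.
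\end{proof}

\begin{lem}\label{exist}
Problem \eqref{eqf} has a classical solution on $[0,T]$ which satisfies \eqref{ghes}, and \eqref{loces} for every $\tau\in(0,T)$.
\end{lem}

\begin{proof}
Take $\epsilon_n\downarrow0$ and $\phi_n\in\mathcal D$ with $\|\phi_n-u_0\|_\infty\to0$. Let $(v_n,g_n,h_n)$ be given by Lemma \ref{delay}, and put $\ell_n=h_n-g_n$. By \eqref{unif} and the Arzel\`a--Ascoli theorem, along a subsequence,
\[
v_n\to v\ \hbox{ in } C^{1,2}([\tau,T]\times[0,1]),\qquad (g_n,h_n)\to(g,h)\ \hbox{ in } C^1([\tau,T])
\]
for every $\tau\in(0,T)$. The limit satisfies $0\le v\le M$, \eqref{unif} and \eqref{ghes}. In particular, $g$ and $h$ extend continuously to $t=0$ with values $g_0$ and $h_0$.

Let $\ell=h-g$ and $u(t,x)=v\big(t,(x-g(t))/\ell(t)\big)$. Equation \eqref{lin} with the coefficients \eqref{coef} passes to the limit, which gives the first two lines of \eqref{eqf}. For $0<t\le T$,
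\[
h'(t)=\lim_{n\to\infty}\frac{-\mu\,(v_n)_y(t-\epsilon_n,1)}{\ell_n(t-\epsilon_n)}=\frac{-\mu\,v_y(t,1)}{\ell(t)}=-\mu u_x(t,h(t)),
\]
and likewise for $g'$. Passing to the limit in \eqref{init} at the points $x=g_n(t)+y\ell_n(t)$, we find that for every $\psi\in\mathcal D$,
\[
|u(t,x)-u_0(x)|\le2\|u_0-\psi\|_\infty+\big(LM+d\|\psi''\|_\infty\big)t\quad\hbox{in } G_T.
\]
The first term on the right can be made arbitrarily small. So $u$ extends continuously to $\overline{G_T}$ with $u(0,\cdot)=u_0$.

Lastly, $u_x=v_y/\ell$, $u_{xx}=v_{yy}/\ell^2$ and $u_t=du_{xx}+f(t,x,u)$. The Lipschitz norms of $1/\ell$ and $(x-g)/\ell$ on $G_T^\tau$ are controlled by $\ell_0$ and the constant in \eqref{unif}. Hence \eqref{unif} implies \eqref{loces}.
\end{proof}

\subsection{Uniqueness of classical solutions}\label{sec23}

\begin{lem}\label{unique}
For any $T>0$, two classical solutions $(u_1,g_1,h_1)$ and $(u_2,g_2,h_2)$ of \eqref{eqf} on $[0,T]$ with the same initial data coincide.
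\end{lem}

\begin{proof}
Let $L$ be the constant in \eqref{reg} for a common upper bound of $u_1$ and $u_2$. Since $(u_i)_t-d(u_i)_{xx}+Lu_i\ge0$, the strong maximum principle shows that $u_i>0$ between its fronts. Extend $u_i$ by zero to all $x\in\R$. Then $(g_i(t),h_i(t))=\{x:u_i(t,x)>0\}$, so it suffices to prove that $w:=u_1-u_2$ vanishes.

Suppose that $w(t_0,\cdot)=0$ for some $t_0\in[0,T)$, as is the case for $t_0=0$. We show that $w=0$ for $t_0\le t\le t_1:=\min\{T,t_0+1/(2L)\}$. Repeating this step finitely many times proves the lemma.

Define
\[
e_i=u_i+\frac d\mu\,\chi_{\{u_i>0\}},\qquad \zeta(t,x)=\int_t^{t_1}w(s,x)\,ds,
\]
and fix $\tau\in(t_0,t_1)$. The functions $\zeta$ and $\zeta_t=-w$ are continuous and compactly supported. For $\tau\le t\le t_1$, both $w$ and $\zeta$ are Lipschitz in $x$, uniformly in $t$. Differentiate $\int_{g_i(t)}^{h_i(t)}(u_i+d/\mu)\zeta\,dx$ in $t$, use the equation, and integrate by parts once. The boundary terms add up to
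\[
\Big(\frac d\mu h_i'+d(u_i)_x(t,h_i)\Big)\zeta(t,h_i)-\Big(\frac d\mu g_i'+d(u_i)_x(t,g_i)\Big)\zeta(t,g_i),
\]
which is zero by the Stefan conditions. Therefore
\[
\frac{d}{dt}\int_\R e_i\zeta\,dx=\int_\R\big[-e_iw-d(u_i)_x\zeta_x+f(t,x,u_i)\zeta\big]\,dx.
\]
Subtract these identities for $i=1,2$ and integrate over $(\tau,t_1)$. Writing $\iint$ for the integral over $(\tau,t_1)\times\R$ and using $\zeta(t_1,\cdot)=0$, we obtain
\begin{equation}\label{test}
\iint(e_1-e_2)w+d\iint w_x\zeta_x=\iint\big[f(t,x,u_1)-f(t,x,u_2)\big]\zeta+R(\tau),
\end{equation}
where $R(\tau)=\int_\R(e_1-e_2)(\tau,x)\,\zeta(\tau,x)\,dx$.

Since $\chi_{\{u>0\}}$ is nondecreasing in $u$, we have $(e_1-e_2)w\ge w^2$. Since $\zeta_x(t,x)=\int_t^{t_1}w_x(s,x)\,ds$ almost everywhere,
\[
\iint w_x\zeta_x=\frac12\int_\R\Big(\int_\tau^{t_1}w_x(s,x)\,ds\Big)^2dx\ge0.
\]
By \eqref{reg} and the Cauchy--Schwarz inequality, the double integral on the right of \eqref{test} is at most
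\[
L\int_\R\Big(\int_\tau^{t_1}|w(s,x)|\,ds\Big)^2dx\le L(t_1-\tau)\iint w^2\le\frac12\iint w^2.
\]
Thus $\iint w^2\le2R(\tau)$. Now let $\tau\downarrow t_0$. The $u_i$, $g_i$ and $h_i$ are continuous and agree for $i=1,2$ at time $t_0$, so $(e_1-e_2)(\tau,\cdot)\to0$ in $L^1(\R)$. As $\zeta$ is bounded, $R(\tau)\to0$. Hence $w=0$ on $[t_0,t_1]\times\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $T>0$, Lemma \ref{exist} gives a classical solution on $[0,T]$ satisfying \eqref{loces} and \eqref{ghes}. By Lemma \ref{unique} it is the only one. The solutions obtained for different $T$ therefore extend one another, and together they define the unique classical solution for all $t>0$.
\end{proof}

\end{document}
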